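\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}[1]{\mathbb P\left(#1\right)}
\newcommand{\Bi}{\operatorname{Bin}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{A Short Proof of the Embedding Theorem for Random Regular Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dudek, Frieze, Ruci\'nski and \v{S}ileikis proved that, for fixed $k\ge2$ and $\log n\ll d\ll n^{k-1}$, the random $d$-regular $k$-graph can be coupled so as to contain, with probability tending to one, a uniform random $k$-graph with $(1-o(1))nd/k$ edges. We give a short proof of their theorem, for every $k$ and with a slightly better error term. We delete a small random fraction of the edges of the regular $k$-graph and compare what remains directly with a product measure. The comparison rests on one switching, whose analysis uses vertex degrees only. The proof needs no regular hypergraph process, configuration model or codegree estimate, and it quotes only the inequalities of Chebyshev and Chernoff.
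\end{abstract}

\section{Introduction}

\subsection{Background}

Fix an integer $k\ge2$ and let $K_n$ be the family of all $k$-element subsets of $[n]=\{1,\dots,n\}$. A \emph{$k$-graph} is a set $G\subset K_n$ of \emph{edges}, and $\deg_G(v)$ is the number of its edges that contain the vertex $v$. We write $\Rr(n,d)$ for the family of \emph{$d$-regular} $k$-graphs, those in which all degrees equal $d$. It is understood that $k\mid nd$ and $d\le\binom{n-1}{k-1}$, so that this family is non-empty.

Three random $k$-graphs appear below. The \emph{regular} one, $\R(n,d)$, is a uniformly random member of $\Rr(n,d)$. The \emph{uniform} one, $\G(n,m)$, is a uniformly random $m$-element subset of $K_n$. The \emph{binomial} one, $\G(n,p)$, contains each member of $K_n$ independently with probability $p$. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$, and $a_n\ll b_n$ means $a_n/b_n\to0$.

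For graphs with $\log n\ll d\ll n^{1/3}/\log^2n$, Kim and Vu \cite{KV} found a coupling in which $\G(n,p)\subset\R(n,d)$ a.a.s., where $p\sim d/n$. This inclusion is the lower half of their sandwich conjecture. Dudek, Frieze, Ruci\'nski and \v{S}ileikis \cite{DFRS} obtained such an embedding for all $k\ge2$ and $\log n\ll d\ll n^{k-1}$. For graphs, the full conjecture was proved in increasingly wide ranges by Gao, Isaev and McKay \cite{GIM1,GIM2} and by Klimo\v{s}ov\'a, Reiher, Ruci\'nski and \v{S}ileikis \cite{KRRS}, and it was settled by Behague, Il'kovi\v{c} and Montgomery \cite{BIM}.

\subsection{The Main Result}

We give a new proof of the main theorem of \cite{DFRS}, in the following form.

\begin{theorem}\label{thm:embed}
For every $k\ge2$ there exists $C=C(k)\ge1$ with the following property. Let the positive integer $d$ and the real number $\gamma$ satisfy
\begin{equation}\label{eq:gamma}
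C\left(\left(\frac{\log n}{d}\right)^{1/3}+\frac d{n^{k-1}}+\frac1n\right)\le\gamma<1,
\end{equation}
and let $m=(1-\gamma)nd/k$ be an integer. Then $\G(n,m)$ and $\R(n,d)$ can be coupled so that
\[
\prob{\G(n,m)\subset\R(n,d)}\ge1-\frac{4k+2}{n}.
\]
\end{theorem}

\begin{remark*}
Theorem 1 of \cite{DFRS} gives the inclusion a.a.s.\ under the hypothesis $C'(x^{1/3}+1/n)\le\gamma<1$, where $x=d/n^{k-1}+(\log n)/d$ and $C'=C'(k)$. With $C'=2C$ this forces $x<1$, so both $((\log n)/d)^{1/3}$ and $d/n^{k-1}$ are at most $x^{1/3}$, and \eqref{eq:gamma} follows. Thus Theorem~\ref{thm:embed} contains that result in full.
\end{remark*}

\subsection{Comparison with Earlier Proofs}

As far as we know, the proof in \cite{DFRS} is the only earlier one that covers $k\ge3$. It reveals the edges of $\R(n,d)$ in random order and couples this process with the Erd\H{o}s--R\'enyi process. To show that the next edge is nearly uniform, it passes to the configuration model and compares two probabilities of simplicity by a switching. That switching is reliable only for hypergraphs which avoid a given edge and have small pair degrees and codegrees. Three further switching arguments show that these properties are typical.

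For $k=2$ and $d=o(n)$ there are shorter arguments. Gao, Isaev and McKay \cite[Section 2.1]{GIM2} take the conditional edge probabilities from the work of McKay \cite{M}, while Behague, Il'kovi\v{c} and Montgomery \cite{BIM} compare them by switching along $10$-cycles. Both proofs build the regular graph by a rejection process, whose distribution has to be identified and then controlled over almost its whole length.

From \cite{DFRS} we keep the observation that removing random edges from a regular $k$-graph lowers all degrees by about the same amount. Both the coupling and the counting are replaced.

\emph{The coupling.} We use a single random subgraph of $\R(n,d)$, obtained by deleting edges independently. Its law is given by a one-line formula, which we compare with the law of $\G(n,p)$. The idea of thinning a random set in order to make it dominate a product measure comes from percolation theory; see Liggett, Schonmann and Stacey \cite{LSS}. Our Lemma~\ref{lem:dom} is the standard sequential coupling used there, with an exceptional event allowed.

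\emph{The counting.} We use one switching \cite{M}, which works in \emph{every} regular $k$-graph under consideration, so no typical properties of these $k$-graphs have to be established. Its building block is the exchange of the rows of a $k\times k$ matrix of vertices for its columns, used in \cite[Section 3]{DFRS} for crude upper bounds. The new point is that applying this exchange in two rounds gives an asymptotically sharp lower bound. For $k=2$ the operation is the classical three-edge switching (see \cite{MW}), and the resulting estimate is known \cite{M,GIM2}. For general $k$, Espuny D\'iaz, Joos, K\"uhn and Osthus \cite{EJKO} used different switchings to find edge probabilities conditioned on a subgraph of maximum degree $o(d)$. Here we must condition on almost all edges at every vertex.

\subsection{Hamilton Cycles in Hypergraphs}

The applications in \cite{DFRS} use only the statement of the embedding theorem, so they follow as before. For instance, Dudek and Frieze \cite{DF} showed that for $k\ge3$ and $m\gg n^{k-1}$ the $k$-graph $\G(n,m)$ a.a.s.\ has a tight Hamilton cycle, that is, a cyclic order of $[n]$ in which any $k$ consecutive vertices form an edge. Theorem~\ref{thm:embed} with $m=\lfloor nd/(2k)\rfloor$ recovers the conclusion of \cite{DFRS} that the same holds for $\R(n,d)$ when $n^{k-2}\ll d\ll n^{k-1}$.

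\subsection{Structure of the Paper}

Section~\ref{sec:thm} states the counting estimate, Lemma~\ref{lem:count}, and derives Theorem~\ref{thm:embed} from it. The switching is set up in Section~\ref{sec:prep}, and a double count in Section~\ref{sec:lemma} proves the lemma.

\section{Proof of Theorem \ref{thm:embed}}\label{sec:thm}

From now on we assume \eqref{eq:gamma} and set
\[
M=\frac{nd}k,\qquad \rho=\frac{M}{\binom nk},\qquad
\eps=\left(\frac{3(k+2)\log n}{d}\right)^{1/3}+\frac d{n^{k-1}}+\frac1n .
\]
All constants implicit in $O(\cdot)$ depend on $k$ only, and not on $C$. By \eqref{eq:gamma} we have $\eps=O(\gamma/C)$. Hence, by choosing $C$ large, we may assume that $\eps/\gamma$, and with it $\eps$ and $1/n$, is smaller than any given positive constant depending on $k$. We will use that
\begin{equation}\label{eq:small}
\frac1n,\ \frac d{n^{k-1}},\ \frac1{\eps d}\ \le\ \eps
\qquad\text{and}\qquad
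\rho=(1+O(\eps))\frac{(k-1)!\,d}{n^{k-1}}=O(\eps).
\end{equation}

For a $k$-graph $F$ write $F+e=F\cup\{e\}$ and
\[
r_F(v)=d-\deg_F(v),\qquad \Rr_F=\{H\in\Rr(n,d):F\subset H\}.
\]
Call $F$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
(1-\eps)\eps d\le r_F(v)\le(1+\eps)\eps d\qquad\text{for all }v\in[n].
\end{equation}
A regular $k$-graph containing a balanced $F$ has about $\eps M$ further edges. One therefore expects a given $e\notin F$ to be among them with probability about $\eps\rho$. We need only the lower bound.

\begin{lemma}\label{lem:count}
If $F$ is balanced and $e\in K_n\setminus F$, then
\[
|\Rr_{F+e}|\ge(1-O(\eps))\,\eps\rho\,|\Rr_F|.
\]
\end{lemma}

The next lemma turns inequalities of this kind into a coupling.

\begin{lemma}\label{lem:dom}
Let $\T$ be any random $k$-graph on $[n]$, let $\Bc$ be a family of $k$-graphs, and let $p\in[0,1]$. Suppose that
\begin{equation}\label{eq:odds}
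(1-p)\,\prob{\T=F+e}\ge p\,\prob{\T=F}\qquad\text{for all }F\in\Bc,\ e\in K_n\setminus F.
\end{equation}
Then there is a coupling with $\prob{\G(n,p)\not\subset\T}\le\binom nk\prob{\T\notin\Bc}$.
\end{lemma}

\begin{proof}
List $K_n$ as $e_1,e_2,\dots$ and let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. For $i=1,2,\dots$ in turn, put $e_i$ into $\G(n,p)$ if $U_i<p$. Put $e_i$ into $\T$ if $U_i$ is less than the conditional probability that $e_i\in\T$, given the value of $\T\cap\{e_1,\dots,e_{i-1}\}$ generated so far. Both $k$-graphs then have the right laws.

Fix $i$ and a possible value $S$ of $\T\cap\{e_1,\dots,e_{i-1}\}$, and let $\Ec$ be the event that this value is taken. Since $U_i$ is independent of $\Ec$, the probability $\prob{\Ec,\ e_i\in\G(n,p)\setminus\T}$ is the positive part of
\[
p\,\prob{\Ec}-\prob{\Ec,\ e_i\in\T}=\sum_F\Big(p\,\prob{\T=F}-(1-p)\,\prob{\T=F+e_i}\Big),
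\]
where the sum is over all $F$ with $F\cap\{e_1,\dots,e_i\}=S$. By \eqref{eq:odds}, the terms with $F\in\Bc$ are at most $0$. Every other term is at most $\prob{\T=F}$. Hence
\[
\prob{\Ec,\ e_i\in\G(n,p)\setminus\T}\le\prob{\Ec,\ \T\notin\Bc},
\]
and summing over $S$ and $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
Let $\T$ be obtained from $\R(n,d)$ by deleting each edge independently with probability $\eps$. Then $r_\T(v)\sim\Bi(d,\eps)$ for every $v$. Chernoff's inequality \cite[Corollary 2.3]{JLR} states that $\prob{|X-\mu|\ge\eps\mu}\le2\exp(-\eps^2\mu/3)$ for a binomial variable $X$ with mean $\mu$ and $0<\eps\le3/2$. Therefore
\begin{equation}\label{eq:chernoff}
\prob{\T\text{ is not balanced}}\le2n\exp(-\eps^3d/3)\le2n^{-k-1}.
\end{equation}
The law of $\T$ is given by
\[
\prob{\T=F}=\frac{|\Rr_F|}{|\Rr(n,d)|}\,(1-\eps)^{|F|}\eps^{M-|F|}.
\]
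Put $p=(1-\gamma/2)\rho$, and note that $p=O(\eps)$. For balanced $F$ and $e\notin F$, Lemma~\ref{lem:count} gives
\begin{align*}
(1-p)\,\prob{\T=F+e}&\ge(1-p)\cdot\frac{1-\eps}{\eps}\cdot(1-O(\eps))\,\eps\rho\cdot\prob{\T=F}\\
&\ge(1-O(\eps))\,\rho\,\prob{\T=F}\ \ge\ p\,\prob{\T=F},
\end{align*}
because $\eps/\gamma$ is small. So Lemma~\ref{lem:dom} applies to the family of balanced $k$-graphs. By \eqref{eq:chernoff}, it yields a coupling with $\prob{\G(n,p)\not\subset\T}\le2/n$. Drawing $\R(n,d)\supset\T$ from its conditional law given $\T$, we obtain
\begin{equation}\label{eq:binomial}
\prob{\G(n,p)\not\subset\R(n,d)}\le2/n.
\end{equation}

Finally, choose $m$ edges uniformly at random from $\G(n,p)$ if it has that many, and from $K_n$ otherwise. By symmetry, the result is distributed as $\G(n,m)$. The number of edges of $\G(n,p)$ has mean $m+\gamma M/2$ and variance at most $M$. Since $\gamma^2d\ge\eps^2d\ge1$, Chebyshev's inequality gives
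\[
\prob{\G(n,m)\not\subset\G(n,p)}\le\frac{M}{(\gamma M/2)^2}=\frac{4k}{\gamma^2dn}\le\frac{4k}n.
\]
Together with \eqref{eq:binomial}, this proves the theorem.
\end{proof}

\section{Preparations for the Proof of Lemma \ref{lem:count}}\label{sec:prep}

Fix a balanced $F$ and an edge $e=\{v_1,\dots,v_k\}\in K_n\setminus F$. Write $r=r_F$ and $s=\sum_vr(v)$. For $H\in\Rr_F$, call a sequence of $k$ vertices \emph{free in $H$} if it lists an edge of $H\setminus F$ in some order. Exactly $(k-1)!\,r(v)$ free sequences have the vertex $v$ in a given position, and the total number of free sequences is
\[
L=(k-1)!\,s.
\]
Neither number depends on $H$.

Now let $H\in\Rr_F$ with $e\notin H$. A \emph{switching} in $H$ is a sequence of $k\times k$ matrices $A_1,\dots,A_k$ of the following form (see Figure~\ref{fig:switching}).
\begin{itemize}
\item For $i=1,\dots,k$, row $i$ of $A_1$ is a free sequence beginning with $v_i$. Thus the first column of $A_1$ lists $e$.
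\item For $j=2,\dots,k$, the top row of $A_j$ is column $j$ of $A_1$. The other $k-1$ rows of $A_j$ are arbitrary free sequences, and we call them \emph{fresh}.
\end{itemize}
The number of switchings in $H$ is
\begin{equation}\label{eq:Q}
Q=L^{(k-1)^2}\prod_{i=1}^k\big((k-1)!\,r(v_i)\big).
\end{equation}
The \emph{old edges} of a switching are the rows of $A_1$ and the fresh rows. Its \emph{new edges} are $e$ and the columns of $A_2,\dots,A_k$.

To see the purpose of the fresh rows, suppose we simply replaced the rows of $A_1$ by its columns. This would create $e$, but the other columns consist of neighbors of $e$ and might well be edges of $H$ already. The fresh rows break these columns up and give each of their vertices $k-1$ unrelated partners.

\begin{figure}[ht]
\[
A_1=\begin{pmatrix}v_1&a_1&b_1\\ v_2&a_2&b_2\\ v_3&a_3&b_3\end{pmatrix}\qquad
A_2=\begin{pmatrix}a_1&a_2&a_3\\ w_1&w_2&w_3\\ x_1&x_2&x_3\end{pmatrix}\qquad
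A_3=\begin{pmatrix}b_1&b_2&b_3\\ y_1&y_2&y_3\\ z_1&z_2&z_3\end{pmatrix}
\]
\caption{A switching for $k=3$. The old edges are $v_ia_ib_i$ ($i=1,2,3$) and the fresh rows $w,x,y,z$. The new edges are $v_1v_2v_3$ and $a_iw_ix_i$, $b_iy_iz_i$ ($i=1,2,3$).}
\label{fig:switching}
\end{figure}

Call a switching \emph{valid} if
\begin{enumerate}[(i)]
\item the rows of $A_1$ list $k$ different edges;
\item no fresh row shares a vertex with $A_1$ or with another fresh row;
\item no column of $A_2,\dots,A_k$ lists an edge of $H$.
\end{enumerate}

\begin{claim}\label{clm:result}
Replacing the old edges of a valid switching by the new ones turns $H$ into a $k$-graph $H'\in\Rr_{F+e}$ in which all columns of $A_2,\dots,A_k$ are free.
\end{claim}

\begin{proof}
The old edges lie in $H\setminus F$, and they are distinct by (i) and (ii). The old and the new edges are two ways of grouping the entries of $A_1$ and of the fresh rows, so all degrees are preserved. Each column of $A_2,\dots,A_k$ consists of one entry of $A_1$ and $k-1\ge1$ entries of fresh rows, and by (ii) each of the latter occurs only once among the new edges. Hence the new edges are distinct $k$-element sets. By (iii) and since $e\notin H$, none of them lies in $H$, and in particular none lies in $F$.
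\end{proof}

\begin{claim}\label{clm:valid}
At least $(1-O(\eps))Q$ of the switchings in $H$ are valid.
\end{claim}

\begin{proof}
Choose a switching uniformly at random. The rows of $A_1$ and the fresh rows are then mutually independent. By \eqref{eq:balanced}, a given entry of a fresh row equals a given vertex $v$ with probability $r(v)/s\le2/n$.

Given any other row of $A_1$, row $i$ lists the same edge with probability at most $1/r(v_i)$. So (i) fails with probability $O(1/(\eps d))$.

Condition (ii) forbids $O(1)$ equalities, each between an entry of a fresh row and an entry independent of it. So (ii) fails with probability $O(1/n)$.

For (iii), fix one of the $k(k-1)$ columns and condition on its top entry $u$. The other $k-1$ entries come from different fresh rows, so they are independent of each other and of $u$. Exactly $(k-1)!\,d$ sequences complete $u$ to an edge of $H$, and each occurs with probability at most $(2/n)^{k-1}$. So (iii) fails with probability $O(d/n^{k-1})$.

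By \eqref{eq:small}, all three probabilities are $O(\eps)$.
\end{proof}

\section{Proof of Lemma \ref{lem:count}}\label{sec:lemma}

We count the pairs consisting of a $k$-graph $H\in\Rr_F\setminus\Rr_{F+e}$ and a valid switching in $H$. Such a pair is determined by the resulting $H'$ and the $k(k-1)$ columns of $A_2,\dots,A_k$. Indeed, the columns of $A_1$ are $(v_1,\dots,v_k)$ and the top rows of $A_2,\dots,A_k$, and once all matrices are known we recover $H$ by undoing the replacement. By Claim~\ref{clm:result}, we have $H'\in\Rr_{F+e}$, and given $H'$ there are at most $L$ possibilities for each of the $k(k-1)$ columns. Comparing with Claim~\ref{clm:valid}, we get
\[
(1-O(\eps))\,Q\,\big(|\Rr_F|-|\Rr_{F+e}|\big)\le L^{k(k-1)}\,|\Rr_{F+e}|.
\]
By \eqref{eq:Q}, \eqref{eq:balanced} and \eqref{eq:small},
\[
\frac{Q}{L^{k(k-1)}}=\frac{(k-1)!\,r(v_1)\cdots r(v_k)}{s^{k-1}}
=(1+O(\eps))\frac{(k-1)!\,(\eps d)^k}{(\eps dn)^{k-1}}=(1+O(\eps))\,\eps\rho .
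\]
Thus $|\Rr_{F+e}|\ge\lambda\big(|\Rr_F|-|\Rr_{F+e}|\big)$ for some $\lambda=(1+O(\eps))\eps\rho$. Since $0<\lambda=O(\eps)$, it follows that
\[
|\Rr_{F+e}|\ge\frac{\lambda}{1+\lambda}\,|\Rr_F|\ge(1-O(\eps))\,\eps\rho\,|\Rr_F|,
\]
which proves the lemma. \qed

\section{Concluding Remarks}

The binomial version of Theorem~\ref{thm:embed} was obtained along the way. It is inequality \eqref{eq:binomial}, with $p=(1-\gamma/2)d/\binom{n-1}{k-1}$.

The exponent $1/3$ in \eqref{eq:gamma} balances two losses. Deleting edges with probability $\eps$ costs an $\eps$-fraction of them, and it leaves relative fluctuations of order $\sqrt{(\log n)/(\eps d)}$ in the numbers $r_\T(v)$. For biregular graphs, a process with time-dependent error terms achieves the exponent $1/2$ \cite{KRRS}. We have not tried to reach it by thinning.

The argument concerns only the lower half of the sandwich, and it gives $\gamma=o(1)$ only when $d\ll n^{k-1}$. It does not replace the methods of \cite{BIM,GIM1,GIM2,KRRS} for dense graphs or for the upper half.

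\end{document}
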